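# Rational classification of classical and quantum polynomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.**
We study when two of the polynomial algebras $A^\Lambda_{n,r}$, which mix Weyl relations and quantum relations, have isomorphic skew fields of fractions. For arbitrary parameters we classify these skew fields up to tensoring with a Weyl algebra. We classify them up to isomorphism when there is at most one Weyl pair, and in general outside an explicit arithmetic case. We also show that a Weyl factor cannot always be cancelled, even when the centres are trivial.

## Introduction.

Let $k$ be a field of characteristic zero. The algebra $A^\Lambda_{n,r}$ of [12] is generated by a quantum affine space in $n$ variables, with commutation matrix $\Lambda=(\lambda_{ij})$, together with $r\le n$ twisted partial derivatives. Its skew field of fractions $D^\Lambda_{n,r}$ is called a *mixed Weyl field*. These skew fields are the reference objects for the problems of Gelfand–Kirillov type in which classical and quantum relations occur together.

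Richard proved in [12] that for $r=n$ the Hochschild homology and cohomology of $A^\Lambda_{n,r}$ do not depend on $\Lambda$. We address the question that lies behind that work: how much of $\Lambda$ is determined by $D^\Lambda_{n,r}$?

For $M=(m_{ij})\in GL_n(\mathbb Z)$, let $\Lambda^M$ be the matrix with entries $\prod_{a,b}\lambda_{ab}^{m_{ai}m_{bj}}$. Let $P_r\subset GL_n(\mathbb Z)$ be the subgroup defined by $m_{aj}=0$ for $a\le r<j$. A monomial change of variables shows that $\Lambda$ and $\Lambda^M$ give the same skew field when $M\in P_r$. Let $\ell\ge0$ be the greatest common divisor of the first $r$ coordinates of all $\gamma\in\mathbb Z^n$ such that $\prod_a\lambda_{ab}^{\gamma_a}=1$ for every $b$.

**Main theorem.** *Let $\Lambda,\Lambda'$ be arbitrary multiplicatively antisymmetric matrices over $k$.*

1. *If $D^\Lambda_{n,r}\cong D^{\Lambda'}_{n',r'}$, then $n=n'$ and $r=r'$.*
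2. *Suppose that $r\le1$ or that $\ell\in\{0,1,2,3,4,6\}$. Then $D^\Lambda_{n,r}\cong D^{\Lambda'}_{n,r}$ if and only if $\Lambda'=\Lambda^M$ for some $M\in P_r$.*
3. *With no restriction on the parameters, the skew fields become isomorphic after tensoring with a Weyl algebra if and only if the explicit invariants of Theorem 2.4.1 agree. The first Weyl algebra then suffices.*

One case is not settled. If $r\ge2$ and $\ell=5$ or $\ell\ge7$, the skew field determines the $P_r$-orbit of $\Lambda$ up to at most $\varphi(\ell)/2$ possibilities, where $\varphi$ is Euler's function. We do not know whether it separates them.

Section 1 fixes the notation and recalls earlier work. Section 2 attaches a map of lattices to every isomorphism of skew fields, and shows that this map preserves all the data except possibly one determinant modulo $\ell$. Sections 3 and 4 apply this to the semi-classical and free cases of [12]. Section 5 treats the remaining determinant when $r=1$, by reduction modulo a prime and an argument on the polar curves of a rational 2-form. Section 6 deals with the minimal mixed algebra and gives the examples of non-cancellation.

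# 1 Preliminaries.

All isomorphisms of algebras are $k$-linear. We write $A_m$ for the $m$-th Weyl algebra.

## 1.1 The algebras and their data.

Let $\lambda_{ij}\in k^*$ satisfy $\lambda_{ij}\lambda_{ji}=\lambda_{ii}=1$. The algebra $A^\Lambda_{n,r}$ has generators $y_1,\dots,y_n,x_1,\dots,x_r$ and relations
$$y_iy_j=\lambda_{ij}y_jy_i,\qquad x_ix_j=\lambda_{ij}x_jx_i,\qquad x_iy_j=\lambda_{ij}^{-1}y_jx_i\ \ (i\ne j),\qquad x_iy_i-y_ix_i=1.$$
Put $\Gamma=\mathbb Z^n$, with basis $e_1,\dots,e_n$, and
$$\Gamma_0=\mathbb Ze_{r+1}\oplus\dots\oplus\mathbb Ze_n,\qquad \lambda(\gamma,\delta)=\prod_{a,b}\lambda_{ab}^{\gamma_a\delta_b}.$$
The elements $t_i=y_ix_i$ commute with one another. Inverting the $y_i$ gives the noetherian domain
$$\mathcal A=\bigoplus_{\gamma\in\Gamma}k[t_1,\dots,t_r]\,y^\gamma,\qquad y^\gamma y^\delta=\lambda(\gamma,\delta)\,y^\delta y^\gamma,\qquad [t_i,y^\gamma]=\gamma_i\,y^\gamma .$$
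Its skew field of fractions is $D=D^\Lambda_{n,r}$.

We call $(\Gamma,\Gamma_0,\lambda)$ the *datum* of $D$. An isomorphism of data is an isomorphism of lattices that matches the sublattices and the bicharacters. Thus two data with the same $n$ and $r$ are isomorphic exactly when $\Lambda'=\Lambda^M$ for some $M\in P_r$.

Let $R=\{\gamma:\lambda(\gamma,\Gamma)=1\}$ be the radical of $\lambda$, and put
$$R_0=R\cap\Gamma_0,\qquad \bar\Gamma=\Gamma/R,\qquad \bar\Gamma_0=\Gamma_0/R_0\subset\bar\Gamma,\qquad \Pi=\bar\Gamma/\bar\Gamma_0 .$$
The bicharacter $\lambda$ is nondegenerate on $\bar\Gamma$. The Smith normal form shows that $\bigwedge^r\Pi\cong\mathbb Z/\ell$. We write $\langle\Lambda\rangle$ for the subgroup of $k^*$ generated by the $\lambda_{ij}$.

## 1.2 Remarks.

**1.2.1** Isomorphic data give isomorphic algebras $\mathcal A$. Indeed, a twisted group algebra of a lattice is determined by its commutator bicharacter, and one then makes a linear change of the $t_i$. The Gelfand–Kirillov dimension of $\mathcal A$ is $n+r$.

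**1.2.2** The algebra $A_m\otimes A^\Lambda_{n,r}$ is again of this type, with datum $(\mathbb Z^m\oplus\Gamma,\Gamma_0,1\oplus\lambda)$. We denote its skew field by $D[m]$. It has the same $\bar\Gamma$ and $\bar\Gamma_0$ as $D$, and it has $\ell=1$ if $m\ge1$.

**1.2.3** The algebra $\mathcal A$ is graded by $\bar\Gamma$. Write $\mathcal A_c$ for its components and $W=\mathcal A_0$, so that $\mathcal A_c=Wy^\gamma$ for any lift $\gamma$ of $c$. The inner automorphisms $\sigma_\beta:a\mapsto y^\beta ay^{-\beta}$ commute with one another, and
$$\sigma_\beta\big(P(t)y^\gamma\big)=\lambda(\beta,\gamma)\,P(t_1-\beta_1,\dots,t_r-\beta_r)\,y^\gamma .$$
Hence $\sigma_\beta-\lambda(\beta,c)$ is locally nilpotent on $\mathcal A_c$. It vanishes on $\mathcal A_c$ if $\beta\in\Gamma_0$.

## 1.3 Examples, terminology and earlier work.

**1.3.1** *Classical case.* If all $\lambda_{ij}$ equal 1, then $D$ is a Weyl field over a rational function field. These were classified by Gelfand and Kirillov [5].

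**1.3.2** *Quantum case.* If $r=0$, then $\mathcal A$ is a quantum torus [7]. Alev and Dumas [1] proved that $\langle\Lambda\rangle$ is an invariant of $D$, which settles the quantum plane away from roots of unity. Panov [8] treated one-parameter tori, and Richard [11] treated classes of simple tori. At roots of unity a determinant invariant appears, in a theorem of Lorenz reproved by Reichstein and Youssin [10]. The case $r=0$ is included below as the easiest one. Our subject is $r\ge1$.

**1.3.3** *Mixed case.* The skew field $D^\Lambda_{2,2}$ was studied in [2]. For $r=n$, Theorem 4.2 of [11] relates the problem to quantum tori under additional hypotheses. The closest work is [13]. It gives necessary conditions for isomorphism in terms of simple quantum subtori and Weyl subalgebras. Multiparameter quantized Weyl algebras have common localizations with algebras $A^\Lambda_{n,r}$ (see [12, 1.4.2]), so our results also apply to them.

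**1.3.4** As in [12], we speak of the *semi-classical* case when $r=n$, of the *free* case when $\langle\Lambda\rangle$ has rank $n(n-1)/2$, and of the *minimal mixed* case when $(n,r)=(2,1)$.

The use of leading terms in such questions comes from [1], [8], [11] and [13], and the determinants of 2.3 are those of [10]. Reduction modulo $p$ of an isomorphism of skew fields is due to Premet [9]. The Poisson bracket used in 5.2 is that of [3].

## 1.4 The centre.

Let $K=k(R_0)$ be the field generated by the central monomials $y^\rho$, $\rho\in R_0$.

**Lemma 1.4.1** *The centre of $D$ is $K$.*

*Proof.* Let $\mathcal A_K=\bigoplus_{\gamma\in\Gamma/R_0}K[t]y^\gamma$ be the central localization of $\mathcal A$. Its summands are the joint generalized eigenspaces of the commuting, locally finite operators $\sigma_\beta$ and $\operatorname{ad}t_i$. So a nonzero ideal meets $K[t]$. The intersection is stable under integer translations, and taking differences shows that it contains 1. Thus $\mathcal A_K$ is simple. A central element lies in $K[t]$ and is invariant under translations, so it lies in $K$.

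If $d$ is central in $D$, then $\{a\in\mathcal A_K: ad\in\mathcal A_K\}$ is a nonzero ideal. Hence $d\in\mathcal A_K$. □

## 1.5 Standard valuations.

Fix a total order on the group $\Gamma$. For $a=\sum P_\gamma(t)y^\gamma\neq0$, let $\gamma$ be the least exponent that occurs, and let $\deg P_\gamma\in\mathbb Z^r$ be the lexicographic degree. Put
$$v_0(a)=\gamma\in\Gamma,\qquad v_1(a)=(\gamma,-\deg P_\gamma)\in\Gamma\times\mathbb Z^r,$$
the last group being ordered lexicographically. Both maps extend to surjective valuations of $D$.

The residue field of $v_0$ is $k(t_1,\dots,t_r)$. Conjugation by an element of value $\gamma$ acts on it as the translation $t_i\mapsto t_i-\gamma_i$.

The residue field of $v_1$ is $k$. Comparing leading terms gives, for all $a,b\in D^*$,
$$v_1\big(aba^{-1}-\lambda(v_0(a),v_0(b))\,b\big)>v_1(b).\tag{1}$$

# 2 Reduction to the data.

Let $\phi:D\to D'$ be an isomorphism of mixed Weyl fields. Primes denote the objects attached to $D'$. Choose any order on $\Gamma'$, and put
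$$v=v_0'\circ\phi,\qquad \tilde v=v_1'\circ\phi,\qquad f:\Gamma\to\Gamma',\quad f(\gamma)=v(y^\gamma).$$
The map $f$ is a homomorphism. Applying (1) to the images of two monomials gives
$$\lambda'(f\gamma,f\delta)=\lambda(\gamma,\delta).\tag{2}$$
In general $f$ is neither injective nor surjective.

## 2.1 Invariance of $\bar\Gamma$.

**Lemma 2.1.1** *If $a=\sum a_c$ with $a_c\in\mathcal A_c$, then $v(a)=\min_c v(a_c)$.*

*Proof.* The $a_c$ lie in a finite-dimensional space stable under all $\sigma_\beta$. By 1.2.3, they lie in joint generalized eigenspaces for distinct characters. Hence each $a_c$ is a $k$-linear combination of elements $\sigma_\beta(a)$. Inner automorphisms preserve $v$, so $v(a_c)\ge v(a)$. The opposite inequality for the minimum holds for every valuation. □

**Lemma 2.1.2** *For $0\ne w\in W$ and $\beta\in\Gamma$, we have $\lambda'(f\beta,v(w))=1$.*

*Proof.* Suppose not. By (1), the element $(\sigma_\beta-1)w$ has the same value as $w$ under $\tilde v$, and hence under $v$. By iteration, $(\sigma_\beta-1)^jw\neq0$ for all $j$. This contradicts 1.2.3. □

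**Proposition 2.1.3** *The map $f$ induces an isomorphism $\bar f:\bar\Gamma\to\bar\Gamma'$ that preserves the bicharacters. Moreover $v(W\setminus0)\subset R'$.*

*Proof.* Let $G\subset\Gamma'$ be the subgroup generated by $v(W\setminus 0)$. The values of $\mathcal A\setminus0$ generate $\Gamma'$. By Lemma 2.1.1 and 1.2.3, it follows that $\Gamma'=f(\Gamma)+G$. By Lemma 2.1.2, the subgroups $f(\Gamma)$ and $G$ are orthogonal for $\lambda'$. Together with (2), this gives $f(R)\subset R'$, so $\bar f$ is defined.

If $f(\gamma)\in G+R'$, then $f(\gamma)$ is orthogonal to $f(\Gamma)$, and so $\gamma\in R$. Therefore $\bar f$ is injective and $\bar\Gamma'=\bar f(\bar\Gamma)\oplus C$, where $C$ is the image of $G$.

The same argument for $\phi^{-1}$ gives $\bar\Gamma\cong\bar\Gamma'\oplus C'$. Thus $\bar\Gamma\cong\bar\Gamma\oplus C\oplus C'$. These abelian groups are finitely generated, so $C=0$. □

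## 2.2 Invariance of $\bar\Gamma_0$.

**Proposition 2.2.1** *We have $f(\Gamma_0)\subset\Gamma_0'$ and $\bar f(\bar\Gamma_0)=\bar\Gamma_0'$.*

*Proof.* Every nonzero element of the residue field $k(t')$ of $v$ is the class of a fraction $a^{-1}b$, with $a,b\in\mathcal A$ and $v(a)=v(b)$. By Proposition 2.1.3, the values of the different components $\mathcal A_c$ lie in different cosets of $R'$. So we may replace $a$ and $b$ by their components of least value, and these lie in the same $\mathcal A_c$.

Let $\beta\in\Gamma_0$. Then $\sigma_\beta$ is a scalar on $\mathcal A_c$, so it fixes $a^{-1}b$. Hence conjugation by $\phi(y^\beta)$ is trivial on $k(t')$. By 1.5 this conjugation is the translation given by the first $r'$ coordinates of $f(\beta)$. As $k$ has characteristic zero, $f(\beta)\in\Gamma'_0$.

Similarly $\phi^{-1}$ gives an isomorphism $\bar g:\bar\Gamma'\to\bar\Gamma$ with $\bar g(\bar\Gamma_0')\subset\bar\Gamma_0$. The automorphism $\theta=\bar g\bar f$ maps $\bar\Gamma_0$ into itself. The increasing chain of subgroups $\theta^{-j}(\bar\Gamma_0)$ is stationary, so $\theta(\bar\Gamma_0)=\bar\Gamma_0$. This forces $\bar f(\bar\Gamma_0)=\bar\Gamma_0'$. □

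**Corollary 2.2.2** *We have $n=n'$ and $r=r'$.*

*Proof.* There are $n'+r'$ elements of $\mathcal A$ whose values under $\tilde v$ are linearly independent. The ordered monomials in these elements are linearly independent over $k$. Hence $n'+r'\le\operatorname{GKdim}\mathcal A=n+r$, and equality follows by symmetry.

By Lemma 1.4.1, the groups $R_0$ and $R_0'$ have the same rank. So do $\bar\Gamma_0$ and $\bar\Gamma_0'$. Therefore $n-r=n'-r'$. □

## 2.3 Two determinants.

Let $\pi:L\to B$ be a surjection from a lattice of rank $m$ onto an abelian group. Its *determinant* is the image in $\bigwedge^mB$ of a generator of $\bigwedge^m L$. It generates $\bigwedge^mB$ and is defined up to sign. The next lemma is known; compare [4] and [10].

**Lemma 2.3.1** *Two surjections from lattices of rank $m$ onto $B$ differ by an isomorphism of the lattices if and only if their determinants agree up to sign.*

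*Proof.* Only sufficiency needs proof, and the cases $m\le1$ are clear. We may assume that the second surjection is the standard one onto $B=\bigoplus_{i=1}^m\mathbb Z/h_i$, with $h_1\mid\dots\mid h_m$. Then $\bigwedge^mB=\mathbb Z/h_1$.

For $m\ge2$, the last component of the first surjection lifts to a surjection $\mathbb Z^m\to\mathbb Z$. After a change of basis, this is the last coordinate. Since $h_mB=0$, the first $m-1$ basis vectors then map onto $\bigoplus_{i<m}\mathbb Z/h_i$. Subtracting a combination of them from the last basis vector, we make it map to the last standard generator. We conclude by induction. □

Let $d_0\in\bigwedge^{n-r}\bar\Gamma_0$ and $d_1\in\bigwedge^r\Pi$ be the determinants of $\Gamma_0\to\bar\Gamma_0$ and of $\Gamma/\Gamma_0\to\Pi$. An *isometry* will mean an isomorphism $\bar\Gamma\to\bar\Gamma'$ that preserves the bicharacters and carries $\bar\Gamma_0$ onto $\bar\Gamma'_0$.

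**Proposition 2.3.2** *Two data with the same $n$ and $r$ are isomorphic if and only if some isometry $\theta$ satisfies $\theta(d_0)=\pm d'_0$ and $\theta(d_1)=\pm d'_1$.*

*Proof.* Necessity is clear. Conversely, Lemma 2.3.1 lifts $\theta$ to isomorphisms $F_0:\Gamma_0\to\Gamma_0'$ and $F_1:\Gamma/\Gamma_0\to\Gamma'/\Gamma_0'$. For $i\le r$, choose a lift $F(e_i)\in\Gamma'$ of $F_1(e_i)$. Adding an element of $\Gamma'_0$, we may assume that its image in $\bar\Gamma'$ is $\theta(\bar e_i)$. Together with $F_0$, this defines an isomorphism $F:\Gamma\to\Gamma'$ that lifts $\theta$. It is an isomorphism of data. □

**Proposition 2.3.3** *The isometry $\bar f$ satisfies $\bar f(d_0)=\pm d_0'$.*

*Proof.* Suppose first that $f$ is injective on $\Gamma_0$. The monomials $y^\rho$, $\rho\in R_0$, then have distinct values, so $v(K^*)=f(R_0)$. On the other hand $\phi(K)=K'$, so $v(K^*)=R'_0$. Thus $f$ maps $R_0$ isomorphically onto $R_0'$. By Proposition 2.2.1, it maps $\Gamma_0$ isomorphically onto $\Gamma'_0$, and the assertion follows.

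Otherwise the kernel of $f$ in $\Gamma_0$ is a nonzero direct summand, and it lies in $R$ by (2). Then $\bar\Gamma_0$ is generated by fewer than $n-r$ elements, and $\bigwedge^{n-r}\bar\Gamma_0=0$. □

## 2.4 Classification.

**Theorem 2.4.1 (Stable classification)** *For arbitrary parameters, the following are equivalent:*

1. *$D[m]\cong D'[m]$ for some $m\ge0$;*
2. *$D[1]\cong D'[1]$;*
3. *$n=n'$, $r=r'$, and some isometry $\bar\Gamma\to\bar\Gamma'$ carries $d_0$ to $\pm d'_0$.*

*Proof.* By 1.2.2, passing from $D$ to $D[m]$ changes none of $\bar\Gamma$, $\bar\Gamma_0$ and $d_0$. So 1 implies 3, by 2.1.3, 2.2.1, 2.2.2 and 2.3.3. For $D[1]$ we have $\ell=1$, so the condition on $d_1$ is empty. Hence 3 implies 2, by Proposition 2.3.2 and 1.2.1. Clearly 2 implies 1. □

**Theorem 2.4.2** *If $\ell\in\{0,1,2,3,4,6\}$, then $D\cong D'$ if and only if their data are isomorphic. For any other $\ell$, at most $\varphi(\ell)/2$ isomorphism classes of data have skew field isomorphic to $D$.*

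*Proof.* Suppose $D\cong D'$. Then $\bar f$ is an isometry with $\bar f(d_0)=\pm d'_0$. By Proposition 2.3.2, the datum of $D'$ is determined by that of $D$ and by the generator $\pm\bar f^{-1}(d'_1)$ of $\bigwedge^r\Pi\cong\mathbb Z/\ell$. For the listed values of $\ell$ there is only one generator up to sign. For the other values there are $\varphi(\ell)/2$. □

# 3 Application to the semi-classical case ($r=n$).

Here $\Gamma_0=0$ and $P_n=GL_n(\mathbb Z)$.

**Theorem 3.1** *Suppose that $\langle\Lambda\rangle$ is torsion-free, or that it is finite and $n$ is odd. Then $D^\Lambda_{n,n}\cong D^{\Lambda'}_{n,n}$ if and only if $\Lambda'=\Lambda^M$ for some $M\in GL_n(\mathbb Z)$.*

*Proof.* In the first case $R$ is a direct summand of $\Gamma$, so $\ell$ is 0 or 1. In the second case $\bar\Gamma$ is a finite group with a nondegenerate alternating bicharacter, so its minimal number of generators is even. This number is therefore less than $n$, and $\ell=1$. Apply Theorem 2.4.2. □

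**Remark.** By [12], all these algebras have the same Hochschild homology and cohomology. Under the hypotheses of Theorem 3.1, their skew fields nevertheless determine the underlying quantum torus. A $k$-linear Morita equivalence between noetherian domains induces an isomorphism of their skew fields. So the $GL_n(\mathbb Z)$-orbit of $\Lambda$ is then also a Morita invariant.

# 4 Application to the free case.

**Theorem 4.1** *Suppose that $R\subset\Gamma_0$. This holds in particular if the quantum torus is simple, and in the free case with $n\ge2$. Then $D^\Lambda_{n,r}\cong D^{\Lambda'}_{n,r}$ if and only if $\Lambda'=\Lambda^M$ for some $M\in P_r$.*

*Proof.* Here $\ell=0$. In the two particular cases we have $R=0$; for simple tori this is the criterion of [7]. □

**Example.** Take three multiplicatively independent parameters on $\mathbb Z^3$, and adjoin a partial derivative for one of the three variables. The three resulting skew fields have centre $k$, the same dimension and the same underlying quantum torus. They are pairwise non-isomorphic, because the groups $\lambda(\Gamma_0,\Gamma_0)$ are generated by $\lambda_{23}$, $\lambda_{13}$ and $\lambda_{12}$ respectively.

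# 5 The case of one Weyl pair ($r=1$).

Let $r=1$ and $\ell>0$. By Proposition 2.2.1, the map $f$ acts on $\Gamma/\Gamma_0=\mathbb Z$ as multiplication by the integer $f(e_1)_1$. Our task is to control this integer.

## 5.1 A lemma on rational surfaces.

Let $F$ be an extension of a field $K$, and let $\chi\in H^1(K,\mathbb Q/\mathbb Z)$ have order prime to the characteristic. For $Y\in F^*$, let $(\chi,Y)\in\operatorname{Br}F$ be the class of the cyclic algebra. At a discrete valuation $\nu$ of $F$ trivial on $K$, its residue is $\nu(Y)\chi$, restricted to the residue field, and classes coming from $\operatorname{Br}K$ have residue zero [6, Chapter 6].

**Proposition 5.1.1** *Let $F=K(Y,H)=K(Y',H')$ be a rational function field in two variables, and suppose that*
$$\omega:=\frac{dY}{Y}\wedge dH=\frac{dY'}{Y'}\wedge dH'.$$
*Let $\chi,\chi'\in H^1(K,\mathbb Q/\mathbb Z)$ have order prime to the characteristic. If $(\chi,Y)-(\chi',Y')$ comes from $\operatorname{Br}K$, then $\chi'=\pm\chi$.*

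*Proof.* Passing to the perfect closure does not change $H^1$, so we assume that $K$ is perfect. Let $S$ be $\mathbb P^1\times\mathbb P^1$ with coordinates $Y,H$. Its *boundary* is the chain formed by $\{Y=0\}$, $\{H=\infty\}$ and $\{Y=\infty\}$. Define $S'$ in the same way. Let $\tilde S$ be a smooth projective surface over $K$ with birational morphisms to $S$ and $S'$. Over $\bar K$, both morphisms are sequences of blow-ups of points.

*Step 1: the polar tree.* For a curve $C$, put
$$a(C)=1+\operatorname{ord}_C\omega,\qquad \mathbf c(C)=(\operatorname{ord}_CY,\ a(C))\in\mathbb Z^2.$$
The three boundary curves of $S$ have vectors $(1,0)$, $(0,-1)$ and $(-1,0)$. At each stage of $\tilde S\to S$, the total transform of the boundary has normal crossings and its dual graph is a tree. We call its components boundary curves.

Blowing up a point on the boundary produces a curve with vector $\mathbf c_1+\mathbf c_2$. Here $\mathbf c_1,\mathbf c_2$ are the vectors of the two boundary curves through the point, and a missing second curve counts as $(0,1)$. Curves lying over points outside the boundary have $a\ge2$. By induction, the polar curves of $\omega$, which are those with $a\le0$, are boundary curves and form a connected subtree. On $\tilde S$ this subtree is the same whether we start from $S$ or from $S'$.

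*Step 2: labels.* Let $x$ be a point of a boundary curve $C$. Its *label* on $C$ is $\det(\mathbf c(C),\mathbf c_x)$, where $\mathbf c_x$ is the vector of the other boundary curve through $x$, or $(0,1)$ if there is none. A blow-up does not change the labels on the curves already present. Let $C_0$ be the strict transform of $\{Y=0\}$. We claim:

$(*)$ *All labels on $C_0$ are $\pm1$. On any other boundary curve $C$, let $\tau$ be the label of the point through which the tree leads to $C_0$. Then every other point of $C$ has label $-\tau$ or $\operatorname{ord}_CY$.*

This is checked directly on $S$. Consider a new curve $C$ with vector $\mathbf c_1+\mathbf c_2$. Its points on the two old curves have the opposite labels $\mp\det(\mathbf c_1,\mathbf c_2)$, and one of these points leads to $C_0$. Every point that is not a node has label $\operatorname{ord}_CY$. The same holds when the second old curve is missing. This proves $(*)$.

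*Step 3: the path.* Let $C_0,C_1,\dots,C_m$ be the path in the polar tree from $\{Y=0\}$ to $\{Y'=0\}$. Its ends are stable under the Galois group, so each $C_i$ is stable. Hence each $C_i$ comes from a geometrically integral curve over $K$, and $H^1(K,\mathbb Q/\mathbb Z)$ injects into the corresponding group for its function field. Taking residues gives
$$b_i:=(\operatorname{ord}_{C_i}Y)\,\chi=(\operatorname{ord}_{C_i}Y')\,\chi' .$$
If $m=0$, this reads $\chi=\chi'$. Otherwise put
$$T_i=a(C_i)\,b_{i-1}-a(C_{i-1})\,b_i\qquad(1\le i\le m).$$
Then $T_i$ is $\chi$ times the label of $C_{i-1}\cap C_i$ on $C_{i-1}$, computed from $S$. It is also $\chi'$ times the label of the same point, computed from $S'$. On $C_i$ this point has the opposite label.

By $(*)$ for $S$ and for $S'$, we have $T_1=\pm\chi$ and $T_m=\pm\chi'$. Let $1\le i<m$. By $(*)$ for $S$, either $T_{i+1}=T_i$ or $T_{i+1}=b_i$. By $(*)$ for $S'$, either $T_{i+1}=T_i$ or $-T_i=b_i$. In all cases $T_{i+1}=\pm T_i$. Hence $\chi'=\pm\chi$. □

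## 5.2 Roots of unity.

Extending scalars does not change $f$. From now on we assume that $k$ is algebraically closed.

**Proposition 5.2.1** *If $r=1$ and $\langle\Lambda\rangle$ is finite, then $f(e_1)_1\equiv\pm1\pmod\ell$.*

*Proof.* The group $\bar\Gamma$ is finite, and $\ell=\ell'=|\Pi|$. Fix a primitive $\ell$-th root of unity $\zeta$. The character $\gamma\mapsto\zeta^{\gamma_1}$ is trivial on $R$, so there is $\beta\in\Gamma$ with
$$\lambda(\gamma,\beta)=\zeta^{\gamma_1}\quad\text{for all }\gamma.\tag{3}$$
Taking $\gamma=\beta$ shows that $\ell$ divides $\beta_1$. So, adding an element of $R$, we may take $\beta\in\Gamma_0$. Put $z=y^\beta$ and $Z=z^\ell\in K$. Choose $\rho\in R$ with $\rho_1=\ell$. Define $\beta',z',Z',\rho'$ in the same way, with the same $\zeta$.

*Step 1: reduction modulo $p$.* The isomorphism $\phi$ and its inverse are defined over a finitely generated subfield $k_0$ containing $\zeta$ and the parameters. For all large primes $p$, the field $k_0$ has a discrete valuation with uniformizer $p$, for which any prescribed finite set of nonzero elements consists of units. Let $\kappa$ be its residue field. We take $p$ prime to $|\bar\Gamma|$.

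The algebra $\mathcal A_\kappa$ is a domain. So the $p$-adic order of the coefficients defines a valuation on $D_{k_0}$, with residue skew field $D_\kappa=\operatorname{Frac}\mathcal A_\kappa$. By 1.2.3, the centre of $D_\kappa$ is
$$F=K_\kappa(Y,H),\qquad K_\kappa=\kappa(R_0),\qquad Y=y^{p\rho},\qquad H=t_1^p-t_1 .$$
The algebra $\mathcal A_\kappa$ is free of rank $p^2|\bar\Gamma|$ over its centre.

For large $p$, the images under $\phi$ of the generators of $\mathcal A$ are units for the valuation of $D'_{k_0}$. We obtain a homomorphism $\mathcal A_\kappa\to D'_\kappa$. Write each generator of $\mathcal A'$ as $\phi(a)^{-1}\phi(b)$ with $a,b\in\mathcal A$. For large $p$ these finitely many elements $a,b$ are integral and $\phi(a),\phi(b)$ are units. So the image of $\mathcal A_\kappa$ generates the skew field $D'_\kappa$.

Both centres have transcendence degree $n+1$ over $\kappa$. Hence the homomorphism is injective on the centre of $\mathcal A_\kappa$, and therefore injective. Thus $\phi$ respects the $p$-adic valuations and induces an isomorphism $D_\kappa\cong D'_\kappa$. It identifies $F$ with $F'$. It also identifies $K_\kappa$ with $K'_\kappa$, since these are the residue fields of the centres in characteristic zero.

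*Step 2: the 2-form.* For integral elements $a,b$ with residues in $F$, let $\{\bar a,\bar b\}$ be the residue of $[a,b]/p$. This is a well-defined $K_\kappa$-bilinear biderivation of $F$, and $\phi$ preserves it. In characteristic zero,
$$[t_1^p-t_1,\,y^{p\rho}]=y^{p\rho}\big((t_1+p\ell)^p-t_1^p-p\ell\big)\equiv-p\ell\,y^{p\rho}\pmod{p^2}.$$
Thus $\{H,Y\}=-\ell Y$, and likewise $\{H',Y'\}=-\ell Y'$. It follows that $dY\wedge dH/Y=dY'\wedge dH'/Y'$ over $K_\kappa$.

*Step 3: the Brauer class.* Let $Q_0\subset D_\kappa$ be generated by $K_\kappa$ and the $y^\gamma$ with $\gamma\in\Gamma_0$. If $\gamma\in\Gamma_0$ is orthogonal to $\Gamma_0$, then $\lambda(\cdot,\gamma)$ is a character of $\Pi$, hence a power of the character (3). So the centre of $Q_0$ is the cyclic extension $L=K_\kappa(z)$, of degree $\ell$.

Put $u=y^{pe_1}$. Conjugation by $u$ preserves $Q_0$ and induces the generator $\sigma:z\mapsto\zeta^pz$ of $\operatorname{Gal}(L/K_\kappa)$. Moreover $u^\ell=cY$ with $c\in Q_0^*$. Hence
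$$Q=\bigoplus_{i=0}^{\ell-1}(Q_0\otimes_{K_\kappa}F)\,u^i$$
is a generalized cyclic algebra with parameter $cY$. It is a central simple $F$-subalgebra of $D_\kappa$, of dimension $|\bar\Gamma|$. Its centralizer has dimension $p^2$. So $[Q]$ is the prime-to-$p$ part of the class of $D_\kappa$.

Replacing the parameter $cY$ by $c$ gives a central simple $K_\kappa$-algebra $Q_1$. Let $\chi$ be the character of $L/K_\kappa$ with $\chi(\sigma)=1/\ell$. Then
$$[Q]=[Q_1\otimes F]+(\chi,Y).$$
Indeed, $Q$ is the corner of $Q_1\otimes(\chi,Y)$ cut out by the separability idempotent of $L\otimes L$. The same description holds for $D'_\kappa$. Therefore $(\chi,Y)-(\chi',Y')$ comes from $\operatorname{Br}K_\kappa$.

*Step 4: conclusion.* Proposition 5.1.1 gives $\chi'=\pm\chi$. By Kummer theory, the residue of $\phi(Z)$ is $Z'^{\pm1}$ times an $\ell$-th power in $K'_\kappa$. For large $p$, the element $\phi(Z)$ and its residue have the same value under $v'_0$, namely $\ell f(\beta)$. So $\ell f(\beta)\in\pm\ell\beta'+\ell R'_0$, that is, $f(\beta)\equiv\pm\beta'$ modulo $R'_0$. By (2) and (3),
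$$\zeta^{f(e_1)_1}=\lambda'(fe_1,\beta')=\lambda(e_1,\beta)^{\pm1}=\zeta^{\pm1}.\qquad\square$$

## 5.3 Arbitrary parameters.

Let $R_{\rm sat}$ be the preimage in $\Gamma$ of the torsion subgroup of $\bar\Gamma$, and let $\Delta=\Gamma/R_{\rm sat}$. The isometry $\bar f$ identifies $\Delta$ with $\Delta'$. We now choose the order on $\Gamma'$ so that $R'_{\rm sat}$ is a convex subgroup.

Let $I=\{\rho\in\Gamma:\lambda(\rho,\Gamma_0)=1\}$, and let $m=[\Gamma:I+\Gamma_0]$. We have $R\subset I$. We also have $I\subset R_{\rm sat}$, because for $\rho\in I$ the character $\lambda(\rho,\cdot)$ factors through the finite group $\Pi$. Since $\bar f$ is an isometry, $m=m'$.

**Lemma 5.3.1** *We have $f(e_1)_1\equiv\pm1\pmod m$.*

*Proof.* We modify $\phi$ so that Proposition 5.2.1 applies.

*Passing to graded rings.* The order on $\Delta'$ and the $\Delta'$-grading of $\mathcal A'$ define a valuation of $D'$, which is a coarsening of $v'_0$. By Lemma 2.1.1 and Proposition 2.1.3, its composite with $\phi$ is the valuation of $D$ defined by the $\Delta$-grading of $\mathcal A$. The associated graded rings are the localizations $\mathcal B$ and $\mathcal B'$ of $\mathcal A$ and $\mathcal A'$ at their nonzero homogeneous elements. So $\phi$ induces a graded isomorphism $\mathcal B\to\mathcal B'$. The image of $y^\gamma$ still has value $f(\gamma)$ under $v_0'$.

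*Removing the parameters of infinite order.* Write $\langle\Lambda\rangle=\langle\Lambda'\rangle$ as the product of a finite group and a torsion-free group. Accordingly $\lambda=\lambda_t\lambda_\infty$, and $\lambda_\infty$ factors through $\Delta$. Choose a bimultiplicative map $\mu$ on $\Delta$ such that
$$\mu(\delta,\delta')\,\mu(\delta',\delta)^{-1}=\lambda_\infty(\delta,\delta')^{-1}.$$
In both $\mathcal B$ and $\mathcal B'$, multiply the product of elements of degrees $\delta$ and $\delta'$ by $\mu(\delta,\delta')$. Our graded map remains an isomorphism, and $\lambda,\lambda'$ are replaced by $\lambda_t,\lambda'_t$.

*Adjoining a variable.* Let $\psi(\gamma)=\zeta^{\gamma_1}$, where $\zeta$ is now a primitive $m$-th root of unity. This character is trivial on $I$. The characters $\lambda(\cdot,\beta)$, $\beta\in\Gamma_0$, separate the elements of the finite group $R_{\rm sat}/I$, so they give all its characters. Choose $\beta\in\Gamma_0$ with $\lambda(\cdot,\beta)=\psi$ on $R_{\rm sat}$. Then $\eta=\psi/\lambda_t(\cdot,\beta)$ is a character of $\Delta$ of finite order, and $\eta(\beta)=1$.

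Adjoin to both twisted rings an invertible variable $z$, with $bz=\eta(\delta)zb$ for $b$ of degree $\delta$. Extend the isomorphism by $z\mapsto z$. Taking fractions, we obtain an isomorphism of mixed Weyl fields with $r=1$ and finite parameter groups. The first has a datum of the form
$$(\Gamma\oplus\mathbb Z\epsilon,\ \Gamma_0\oplus\mathbb Z\epsilon,\ \tilde\lambda),\qquad z=y^\epsilon .$$
For any order extending that of $\Gamma'$, the lattice map of this isomorphism restricts to $f$ on $\Gamma$.

By construction, $\tilde\lambda(\gamma,\beta+\epsilon)=\zeta^{\gamma_1}$ for all $\gamma\in\Gamma\oplus\mathbb Z\epsilon$. So $m$ divides the first coordinate of every element of the radical of $\tilde\lambda$. Hence $m$ divides the integer $\ell$ of the new datum, and Proposition 5.2.1 gives the result. □

**Theorem 5.3.2 (Classification for one Weyl pair)** *For arbitrary parameters, $D^\Lambda_{n,1}\cong D^{\Lambda'}_{n,1}$ if and only if $\Lambda'=\Lambda^M$ for some $M\in P_1$.*

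*Proof.* By Theorem 2.4.2 we may assume $\ell>0$. The first coordinates of the elements of $I'$ form the group $m\mathbb Z$. By Lemma 5.3.1, there is $\rho'\in I'$ such that $f(e_1)+\rho'$ has first coordinate $\pm1$. By Proposition 2.3.3 and Lemma 2.3.1, there is an isomorphism $F_0:\Gamma_0\to\Gamma'_0$ that lifts $\bar f$.

Define $F:\Gamma\to\Gamma'$ by $F|_{\Gamma_0}=F_0$ and $F(e_1)=f(e_1)+\rho'$. This map is bijective, and it preserves the bicharacters on $\Gamma_0$. Since $\rho'$ is orthogonal to $\Gamma_0'$, we also have
$$\lambda'(Fe_1,F\gamma)=\lambda'(fe_1,f\gamma)=\lambda(e_1,\gamma)\qquad(\gamma\in\Gamma_0).$$
So $F$ is an isomorphism of data. The converse is 1.2.1. □

For $r=0$ we have $\ell=0$. So Corollary 2.2.2 and Theorems 2.4.1, 2.4.2 and 5.3.2 prove the main theorem. In particular, the classification is complete whenever $n+r\le3$.

# 6 The minimal mixed algebra: examples of non-cancellation.

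## 6.1 The minimal mixed case.

For $q\in k^*$, let $D^q$ be the skew field of the algebra generated by $x,y,z$ with
$$xy-yx=1,\qquad xz=qzx,\qquad yz=q^{-1}zy.$$

**Theorem 6.1.1** *We have $D^q\cong D^{q'}$ if and only if $q'=q^{\pm1}$. We have $D^q[1]\cong D^{q'}[1]$ if and only if $q$ and $q'$ generate the same subgroup of $k^*$.*

*Proof.* The first assertion is Theorem 5.3.2, since a matrix of $P_1\subset GL_2(\mathbb Z)$ raises the parameter to the power $\pm1$.

In the second assertion, necessity follows from Theorem 2.4.1. For sufficiency we may assume that $q$ has finite order $\ell$, and that $q=q'^{\,a}$ with $a$ prime to $\ell$. Then $\bar\Gamma=(\mathbb Z/\ell)^2$. The map $\bar e_1\mapsto a\bar e'_1$, $\bar e_2\mapsto\bar e'_2$ is an isometry that preserves $d_0=\bar e_2$. Apply Theorem 2.4.1. □

Thus, for a primitive fifth root of unity $\zeta$, the skew fields $D^\zeta$ and $D^{\zeta^2}$ are not isomorphic, but they become isomorphic after tensoring with $A_1$.

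## 6.2 An example with trivial centre.

**Proposition 6.2.1** *There are non-isomorphic mixed Weyl fields $D$ and $D'$, both with centre $k$, such that $D[1]\cong D'[1]$.*

*Proof.* Give $\mathbb Z^3$, with basis $\epsilon_1,\epsilon_2,\epsilon_3$, an alternating bicharacter whose three parameters are multiplicatively independent. An automorphism that preserves it acts trivially on $\bigwedge^2\mathbb Z^3$, so it equals $\pm1$.

For $a=1,2$, take $n=4$ and $r=1$, and pull this bicharacter back along the surjection
$$e_1\mapsto a\epsilon_1,\qquad e_2\mapsto5\epsilon_1,\qquad e_3\mapsto\epsilon_2,\qquad e_4\mapsto\epsilon_3 .$$
In both cases $R_0=0$, so the centre is $k$. The two data have the same $\bar\Gamma=\mathbb Z^3$, the same $\bar\Gamma_0$ and the same $d_0$. By Theorem 2.4.1, the skew fields become isomorphic after tensoring with $A_1$.

On the other hand, $\Pi=\mathbb Z/5$ and $d_1=\pm a$. The only isometries are $\pm1$, so the data are not isomorphic. By Theorem 5.3.2, neither are the skew fields. □

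**Remark.** These examples show that the determinant $d_1$ cannot be omitted from the classification. The only question left open is whether it must also be retained when $r\ge2$. The smallest undecided pair is given by $n=r=2$, with parameters $\zeta$ and $\zeta^2$, where $\zeta$ has order 5.
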